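\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{crllry}[thrm]{Corollary}
\newtheorem*{rmk}{Remark}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\II}{\mathbf{I}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}
\title[Small fractional parts of many polynomials]{Small fractional parts of many polynomials, uniformly in their number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f_1,\dots,f_k$ be real polynomials of degree at most $d$ without constant term. We find a positive integer $n\le x$ for which the numbers $\|f_i(n)\|$ have root mean square $O(x^{-1/(Jk)})$ and maximum $O(\sqrt{\log 2k}\,x^{-1/(Jk)})$, with implied constants independent of $k$. Here $J$ is any number exceeding $d\max(d-1,C_0)$, and $C_0$ is an absolute constant. For fixed $k$ one may replace $C_0$ by $4$. Maynard obtained an exponent of order $1/k$, and Lau obtained any $J>10.5\,d(d-1)$, both with an unspecified dependence on $k$.
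\end{abstract}
\maketitle

\section{Introduction}

Write $\|t\|$ for the distance from $t$ to $\Z$. Dirichlet's theorem gives $n\le x$ with $\|\alpha_in\|\le 2x^{-1/k}$ for $1\le i\le k$, however large $k$ may be. We are concerned with the polynomial version of this fact.

\begin{qstn}
Let $f_1,\dots,f_k\in\R[X]$ have degree at most $d$ and vanish at $0$. For which $J$ is there always a positive integer $n\le x$ with the $\|f_i(n)\|$ of size $O(x^{-1/(Jk)})$, and need the implied constant depend on $k$?
\end{qstn}

For fixed $k$, the method of Schmidt \cite{Schmidt} gives an exponent of order $1/k^2$; see also \cite{Baker}. Maynard \cite[Theorem 1.1]{Maynard} reached the correct order $1/k$. He showed that the inequalities $\|f_i(n)\|\le\epsilon_i$, where $\epsilon_i\le 1/100$, have a solution $0<n<x$ provided that
\begin{equation}\label{eq:Maynard}
x\ge(\epsilon_1\cdots\epsilon_k)^{-C_d}\qquad\text{and}\qquad x>C_{d,k}.
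\end{equation}
Lau \cite{Lau} proved that any $C_d>10.5\,d(d-1)$ is admissible. For one polynomial, Hu \cite{Hu} has recently obtained any $J>\min(2^{d-1},d(d-1))$.

The threshold $C_{d,k}$ is not estimated in \cite{Maynard} or \cite{Lau}. In additive combinatorics $k$ often grows with $x$, and one uses instead the bound $\|\alpha_in^2\|\ll kx^{-c/k^2}$ of Green and Tao \cite[Proposition A.2]{GreenTao}, or its higher degree analogues \cite{LSS,LyallMagyar}. For the special polynomials $f_i(n)=\alpha_in^2$, the power saving for square-difference-free sets in \cite{OpenAI} and the pigeonhole principle give $O(x^{-c/k})$ for some $c>0$.

Our main theorem treats arbitrary polynomials, and contains no constant depending on $k$.

\begin{thrm}\label{thrm:Main}
There is an absolute constant $C_0$ with the following property. For $d\ge2$ and $J>d\max(d-1,C_0)$, there is a constant $A$, depending only on $d$ and $J$, such that the following holds for every $k\ge1$.

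Let $f_1,\dots,f_k\in\R[X]$ have degree at most $d$ and vanish at $0$. Let $\epsilon_1,\dots,\epsilon_k\in(0,1/2]$ have product $\Delta$. If $x\ge\Delta^{-J}$, then some positive integer $n\le x$ satisfies
\[
\frac1k\sum_{i=1}^k\exp\Bigl(\frac{\|f_i(n)\|^2}{A^2\epsilon_i^2}\Bigr)\le2.
\]
\end{thrm}

In particular $\|f_i(n)\|\le A\epsilon_i\sqrt{\log 2k}$ for every $i$. After shrinking the $\epsilon_i$ and using a slightly smaller $J$, we see that in \eqref{eq:Maynard} one may take
\[
C_d=J,\qquad C_{d,k}=(\log 3k)^{O_{d,J}(k)}.
\]
The choice $\epsilon_i=x^{-1/(Jk)}$ gives the next statement, which is trivial if this number exceeds $1/2$.

\begin{crllry}\label{crllry:Main}
With $d,J$ and $f_1,\dots,f_k$ as above, for every $x\ge1$ there is a positive integer $n\le x$ such that
\[
\Bigl(\frac1k\sum_{i=1}^k\|f_i(n)\|^2\Bigr)^{1/2}\ll_{d,J}x^{-1/(Jk)},\qquad
\max_{i\le k}\|f_i(n)\|\ll_{d,J}\sqrt{\log 2k}\;x^{-1/(Jk)}.
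\]
\end{crllry}

The constant $C_0$ is large, and we do not compute it. When $k$ is fixed, a shorter argument improves Lau's exponent in every degree.

\begin{thrm}\label{thrm:Fixed}
Let $d\ge2$ and $J>d\max(d-1,4)$, and let $f_i,\epsilon_i,\Delta$ be as in Theorem \ref{thrm:Main}. If $x\ge\Delta^{-J}$ and $x$ is large in terms of $d,k,J$, then some positive integer $n\le x$ satisfies $\|f_i(n)\|\le\epsilon_i$ for all $i$.
\end{thrm}

The number $d(d-1)$ enters only through an inverse theorem for Weyl sums (Lemma \ref{lmm:Weyl}). For $d\ge6$ it cannot be lowered for any $k$ without improving Hu's bound for one polynomial. Indeed, if $L=\lfloor1/(2\epsilon)\rfloor$ and $\|L^{i-1}f(n)\|\le\epsilon$ for $1\le i\le k$, then $\|f(n)\|\ll_k\epsilon^k$.

Corollary \ref{crllry:Main} answers the second half of the Question in mean square. For the maximum it falls short by the factor $\sqrt{\log 2k}$. We expect this factor to be unnecessary, but our method does not remove it.

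\section{Outline}

Put $\gamma(n)=(n,\dots,n^d)$. We want $\gamma(n)$ to lie in a Bohr set in $\Z^d$, which we model by a discrete Gaussian. After passing to a progression, we may assume that this model has no efficient density increment. Weyl's method disposes of the minor arcs. The problem is then to show that the Fourier coefficients near non-zero rationals do not cancel the main term.

For fixed $k$ one can show that few denominators occur, as in \cite{Maynard}. This fails when $k$ is comparable to $\log x$. Take $f_i(n)=a_in^2/p_i$ with distinct primes $p_i$ of size $k\log k$, and let the $\epsilon_i$ be a small constant. Each prime contributes about $p_i^{-1/2}$ times the main term, so together they overwhelm it. Making $n$ divisible by these primes would require $\log x\gg k\log k$.

In this example only a few frequencies at each prime matter. We therefore count $n$ with a non-negative weight whose complete exponential sums vanish at these frequencies. Such a weight can remove about $p^{1/10}$ frequencies at $p$, and it does not shorten the range of $n$.

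The main task is to show that a short list of frequencies always suffices. By the minimax theorem, if there is no such list then there is a random large Fourier coefficient which has large entropy, and whose $p$-components are spread over many values. We order the primes by how often they occur in its denominator. The entropy carried by the common primes is small, since there is no density increment. The entropy carried by the rare primes is also small, since otherwise sums of independent copies would give too many large Fourier coefficients. Both steps use a correlation inequality for Gaussians which is independent of the dimension.

\begin{rmk}
Gaussian weights were used for this problem by Green and Tao \cite{GreenTao}. The correlation inequality is due to Regev and Stephens-Davidowitz \cite{RS}, and the Gaussian tail estimate goes back to Banaszczyk \cite{Banaszczyk}. The difficulty caused by many small primes also arises in the work of Green and Sawhney \cite{GreenSawhney}. Our use of the chain rule in Lemma \ref{lmm:Rare} is modelled on Gilmer's argument for union-closed families \cite{Gilmer}. Section \ref{sec:Denoms} is a variant of Maynard's expansion argument for sums of rationals.
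\end{rmk}

\section{Notation}

We write $f_i(X)=\sum_{j=1}^df_{i,j}X^j$ and $e(t)=e^{2\pi it}$, and $|\cdot|$ is the Euclidean norm. From now on we fix $\kappa,\varpi>0$ and assume that
\begin{equation}\label{eq:Standing}
\kappa<\frac1{d\max(d-1,4)},\qquad \Delta^{-1}\le x^{\kappa-\varpi},
\end{equation}
with $x$ large in terms of $d,\kappa,\varpi$. Implied constants may depend on these three parameters, but never on $k$.

Let $G=(\mathbb{Q}/\Z)^d$, and let $G[q]$ be its $q$-torsion subgroup. For $\xi\in G$, let $\xi_p$ be its $p$-primary component, and let $s(\xi)$ be the least positive integer $s$ with $\xi\in G[s^d]$. Thus $s(\xi)=\prod_ps(\xi_p)$ and $s(\xi+\xi')\le s(\xi)s(\xi')$.

An \emph{atom at $p$} is a non-zero element of $G$ of $p$-power order. A \emph{list} is a finite set $\Gamma=-\Gamma$ of atoms, and $\Gamma_p$ is the set of its atoms at $p$. We say that $\xi$ \emph{avoids} $\Gamma$ if no $\xi_p$ lies in $\Gamma$. Given the length $y$ of Proposition \ref{prpstn:Model} below, we call $\Gamma$ \emph{$\delta$-sparse} if
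\[
\#\Gamma_p\le\delta p^{1/10}\quad\text{for all }p,\qquad \sum_p\frac{\#\Gamma_p}{p^{1/10}}\log p\le\delta\log y.
\]

For a function $\phi$ on $(\R/\Z)^d$, and for $\xi\in G$ and $\beta\in\R^d$, we put
\[
\phi(\xi,\beta)=\phi\bigl(\xi+(\beta_1/y,\dots,\beta_d/y^d)\bigr).
\]
Let $U=[-1/2,1/2]^d$. A \emph{cell} is a pair $(\xi,b)\in G\times\Z^d$, standing for the points $(\xi,\beta)$ with $\beta\in b+U$. We measure it by
\[
N(\xi,b)=\ord(\xi)(1+|b|),\qquad \hgt(\xi,b)=s(\xi)(1+|b|)^{1/d}.
\]
Let $\M$ be the set of cells with $N\le y^{1/4}$. Their images in $(\R/\Z)^d$ have disjoint interiors.

A function $g$ from an abelian group to $(0,1]$ is \emph{of Gaussian type} if $g(0)=1$ and
\begin{equation}\label{eq:Type}
g(a+b)g(a-b)\ge g(a)^2g(b)^2\qquad\text{for all }a,b.
\end{equation}
Finally, $\HH$ and $\II$ denote Shannon entropy and mutual information. For a random variable $Y$ on a finite set and a positive function $a$ on that set, we have Gibbs' inequality
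\begin{equation}\label{eq:Gibbs}
\HH(Y)\le\E\log\frac1{a(Y)}+\log\sum_za(z),
\end{equation}
with equality when the law of $Y$ is proportional to $a$.

\section{The main argument}

We deduce the theorems from four propositions, which are proved in the four remaining sections. The first provides the model for the Bohr set.

\begin{prpstn}[A model with no density increment]\label{prpstn:Model}
There are a positive integer $D$, a real $y\in[x^\varpi,x/D]$ and a symmetric discrete random variable $(m,z)\in\Z^d\times\R^k$ with the following properties. Put $c(\theta)=\E e(\theta\cdot m)$ and $c^*(\xi,b)=\max_{\beta\in b+U}c(\xi,\beta)$.
\begin{enumerate}
\item For each $i$ we have $2\epsilon_iz_i\equiv\sum_jf_{i,j}D^jm_j\pmod 1$ and $\E\exp(z_i^2)\le2$.
\item The function $c$ is of Gaussian type, and $c(0,\beta)\ge e^{-\pi|\beta|^2}$. We have $1-c(0,\beta)\gg|\beta|^2$ for $|\beta|\le d$, and $1-c^*\gg N^{-4}$ on $\M\setminus\{(0,0)\}$.
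\item For each $B\ge3$ there is a function $W_B:G\to(0,\infty)$ such that
\begin{align}
\sum_{|b|\le B}c^*(\xi,b)&\ll W_B(\xi),\label{eq:Cells}\\
\sum_{\ord(\xi)\le P}W_B(\xi)&\ll y^\kappa(1+P^2B/y)^d\qquad(P\ge1).\label{eq:Total}
\end{align}
Moreover, if $W_{q,B}(\xi)=\sum_{\zeta\in G[q]}W_B(\xi+\zeta)$, then $W_{q,B}/W_{q,B}(0)$ is of Gaussian type, and
\begin{equation}\label{eq:NoIncrement}
1\le W_{q,B}(0)\le(qB)^\kappa\qquad(qB\le y).
\end{equation}
\end{enumerate}
\end{prpstn}

The second proposition constructs the weights and removes the minor arcs. Let $I(\beta)=\int_0^1e(\beta\cdot\gamma(t))\,dt$. We recall that $I(\beta)\ll(1+|\beta|)^{-1/d}$, by \cite[Theorem 7.3]{Vaughan}.

\begin{prpstn}[Weights which remove a list]\label{prpstn:Weights}
There is $\delta=\delta(d,\kappa)>0$ with the following property. Let $\Gamma$ be a $\delta$-sparse list, and suppose that $\Gamma=\emptyset$ or $d\kappa\le1/50$. Then there are functions $w:\Z\to[0,\infty)$ and $\hat w:G\to\mathbb{C}$ such that:
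\begin{enumerate}
\item We have $\hat w(0)=1$ and $\hat w(\xi)\ll s(\xi)^{-1/4}$, and $\hat w(\xi)=0$ unless $\xi$ avoids $\Gamma$. If $\Gamma=\emptyset$, then also $\hat w(\xi)\ll\ord(\xi)^{-1/d+o(1)}$.
\item If $\Phi\in\ell^1(\Z^d)$ and $\phi(\theta)=\sum_u\Phi(u)e(-\theta\cdot u)$ satisfies $|\phi|\le2c$, then
\begin{multline}\label{eq:Circle}
y^{d(d+1)/2-1}\sum_{1\le n\le y}w(n)\Phi(\gamma(n))\\
=\sum_{(\xi,b)\in\M}\hat w(\xi)\int_{b+U}\phi(\xi,\beta)I(\beta)\,d\beta+O(y^{-\delta}).
\end{multline}
\end{enumerate}
\end{prpstn}

The third proposition is the heart of the paper.

\begin{prpstn}[Few large coefficients avoid a suitable list]\label{prpstn:List}
There is an absolute constant $C_0\ge50$ such that, if $d\kappa\le1/C_0$ and $\delta$ is as in Proposition \ref{prpstn:Weights}, then some $\delta$-sparse list $\Gamma$ satisfies
\[
\sum_{\substack{(\xi,b)\in\M\\ \xi\text{ avoids }\Gamma}}\frac{c^*(\xi,b)^{200}}{\hgt(\xi,b)^{1/5}}\ll1.
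\]
\end{prpstn}

For fixed $k$ we use the following simpler substitute.

\begin{prpstn}[Few coefficients are very large]\label{prpstn:Denoms}
If $y^{\varpi/10}\le Q\le y^{1/4}$, then at most $Q^{4\kappa+o(1)}$ cells satisfy $N\le Q$ and $c^*\ge1-y^{-\varpi/2}$.
\end{prpstn}

\begin{proof}[Proof of Theorems \ref{thrm:Main} and \ref{thrm:Fixed} assuming the propositions]
We begin with the part common to both proofs, assuming \eqref{eq:Standing}. Let $R\ge400$ be an integer. Call $(m,z)$ \emph{bad} if $\sum_i\exp(z_i^2)>20Rk$. This has probability at most $1/(10R)$. Take independent copies $(m^{(j)},z^{(j)})$ for $1\le j\le R$, let $V$ be the number of bad ones, and put
\[
\Phi(u)=\E\bigl[(1-V)\mathbf{1}_{m^{(1)}+\dots+m^{(R)}=u}\bigr].
\]
Its Fourier transform $\phi$ is real, and $|\phi-c^R|\le c^{R-1}/10$. Thus \eqref{eq:Circle} applies.

Suppose that the left side of \eqref{eq:Circle} is positive. Since $w\ge0$, there is $1\le n'\le y$ with $\Phi(\gamma(n'))>0$. Hence some $R$ values $(m^{(j)},z^{(j)})$, none of them bad, satisfy $\sum_jm^{(j)}=\gamma(n')$. For $n=Dn'\le x$ we then have $\|f_i(n)\|\le2\epsilon_i|\sum_jz_i^{(j)}|$, and convexity gives
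\begin{equation}\label{eq:Goal}
\frac1k\sum_{i=1}^k\exp\Bigl(\frac{\|f_i(n)\|^2}{4R^2\epsilon_i^2}\Bigr)\le20R.
\end{equation}

We need two estimates for the right side of \eqref{eq:Circle}, with constants independent of $R$. Fix $\beta_0\in(0,1/10]$ such that $\Re I(\beta)\ge1/2$ for $|\beta|\le\beta_0$. On the \emph{central ball} $\xi=0$, $|\beta|\le\beta_0$ we have $\phi\ge\frac12e^{-\pi R|\beta|^2}$, so its contribution has real part $\gg R^{-d/2}$. Next, let $(\xi,\beta^*)$ maximize $c$ on a cell. By \eqref{eq:Type}, throughout this cell we have
\[
c(\xi,\beta)^4\le c(\xi,\beta)^2c(\xi,\beta^*)^2\le c(0,\beta-\beta^*).
\]
Proposition \ref{prpstn:Model}(2) therefore gives
\begin{equation}\label{eq:CellBound}
\int_{b+U}|\phi(\xi,\beta)|\,d\beta\le2c^*(\xi,b)^{200}\int_{b+U}c(\xi,\beta)^{R-201}d\beta\ll\frac{c^*(\xi,b)^{200}}{R^{d/2}}.
\end{equation}

For Theorem \ref{thrm:Main}, choose $\kappa$ with $J>1/\kappa>d\max(d-1,C_0)$, and let $\varpi=\kappa-1/J$. We may assume that $x$ is large, since otherwise every $\epsilon_i\gg1$ and $n=1$ will do. Use the list of Proposition \ref{prpstn:List}. On any cell we have $\hat wI\ll\hgt^{-1/4}$, so by \eqref{eq:CellBound} the cells with $\hgt>Q$ contribute $O(Q^{-1/20}R^{-d/2})$. Fix a constant $Q$ for which this is at most half the central contribution.

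There are $O(1)$ other cells. On these, outside the central ball, $c\le1-\delta_1$ for a constant $\delta_1>0$, so they contribute $O((1-\delta_1)^R)$. Hence \eqref{eq:Circle} is positive if $R$ is a large constant and $x$ is large. Now \eqref{eq:Goal} and Jensen's inequality give the theorem with $A^2=4R^2\log_2(20R)$.

For Theorem \ref{thrm:Fixed}, choose $\kappa$ with $J>1/\kappa>d\max(d-1,4)$, and then $0<\varpi<\delta/d$ with $1/J+2k\varpi\le\kappa-\varpi$. Replace each $\epsilon_i$ by $\epsilon_ix^{-2\varpi}$, so that \eqref{eq:Standing} holds for the new values. Take $\Gamma=\emptyset$ and $R=\lceil y^\varpi\rceil$.

The points with $c<1-y^{-\varpi/2}$ contribute less than any fixed power of $1/y$. By Proposition \ref{prpstn:Model}(2), every other point outside the central ball lies in a cell with $N>y^{\varpi/10}$. By Proposition \ref{prpstn:Denoms} and \eqref{eq:CellBound}, those with $Q/2<N\le Q$ contribute $O(Q^{4\kappa-1/d+o(1)}R^{-d/2})$. Since $4\kappa<1/d$, the sum over dyadic ranges is $o(R^{-d/2})$. Thus \eqref{eq:Goal} holds for the new $\epsilon_i$. This suffices, because $2R\sqrt{\log(20Rk)}\le x^{2\varpi}$ for large $x$.
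\end{proof}

\section{Gaussians on lattices and Proposition \ref{prpstn:Model}}

Write $\rho(v)=e^{-\pi|v|^2}$ and $\rho(\mathcal{A})=\sum_{v\in\mathcal{A}}\rho(v)$. The following lemma is known \cite{Banaszczyk,RS}, and we include its short proof.

\begin{lmm}[Gaussian inequalities]\label{lmm:Gaussian}
Let $L$ be a lattice of full rank in a Euclidean space. Then $g(u)=\rho(L+u)/\rho(L)$ is of Gaussian type, and $g(u)\ge\rho(u)$.
\end{lmm}

\begin{proof}
Poisson summation gives $g\le1$, and pairing $v$ with $-v$ gives $g\ge\rho$. As $(v,v')$ ranges over $L^2$, the pair $(v+v',v-v')$ ranges over the pairs in $L^2$ which are congruent modulo $2L$. By the parallelogram law,
\[
\rho(L+a)\rho(L+b)=\langle F(a+b),F(a-b)\rangle,\quad F(u)=\Bigl(\sum_{v\in t}\rho(v+u)^{1/2}\Bigr)_{t\in L/2L}.
\]
Taking $b=0$ shows that $|F(a)|^2=\rho(L+a)\rho(L)$. Now \eqref{eq:Type} is the Cauchy--Schwarz inequality.
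\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Model}]
Let $\Lambda=\prod_i(2\epsilon_i)^{-1}\Z$ and $a_j=(f_{i,j}/2\epsilon_i)_{i\le k}\in\R^k$. The dual lattice satisfies
\[
M:=\rho(\Lambda^*)\le\prod_{i=1}^k\Bigl(1+\frac1{2\epsilon_i}\Bigr)\le\Delta^{-1}.
\]
For a positive integer $D$ and a real $y\ge1$, let
\[
L(D,y)=\Bigl\{\Bigl(\frac{m_1}y,\dots,\frac{m_d}{y^d},z\Bigr):\ m\in\Z^d,\ z\in\sum_jm_jD^ja_j+\Lambda\Bigr\}.
\]
The mass of its dual is
\[
Z(D,y)=\sum_{h\in\Lambda^*}\rho(h)\sum_{u\in\Z^d}\exp\Bigl(-\pi\sum_jy^{2j}(u_j-D^jh\cdot a_j)^2\Bigr)\in[1,2^dM].
\]
Choose $(D,y)$ to maximize $y^\kappa Z(D,y)$ subject to $Dy\le x$, and write $L,Z$ for the resulting lattice and mass. Comparison with $(1,x)$ gives $y^\kappa Z\ge x^\kappa$. By \eqref{eq:Standing} it follows that $y\ge x^\varpi$ and $M/Z\le y^\kappa$.

Let $(m,z)$ correspond to a point $v\in L$ chosen with probability $\rho(v)/\rho(L)$. The congruence in (1) holds by construction. Completing the square and using Lemma \ref{lmm:Gaussian} gives $\E e^{2\pi tz_i}\le e^{\pi t^2}$ for real $t$. Averaging this with $\sqrt2\pi t$ a standard normal variable gives $\E\exp(z_i^2)\le(1-1/\pi)^{-1/2}<2$. This proves (1).

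For $B\ge1$ define
\[
W_{q,B}(\theta)=\frac1Z\sum_{h\in\Lambda^*}\rho(h)\sum_{u\in q^{-1}\Z^d}\exp\Bigl(-\frac\pi{B^2}\sum_jy^{2j}(\theta_j+u_j-D^jh\cdot a_j)^2\Bigr),
\]
and put $W_B=W_{1,B}$. Poisson summation gives $c=W_{1,1}$. In particular
\begin{equation}\label{eq:Integral}
y^{d(d+1)/2}\int_{(\R/\Z)^d}c(\theta)\,d\theta=M/Z\le y^\kappa.
\end{equation}
By Lemma \ref{lmm:Gaussian}, each $W_{q,B}/W_{q,B}(0)$ is of Gaussian type, and $c(0,\beta)\ge\rho(\beta)$. If $qB\le y$, a termwise comparison gives $Z\le ZW_{q,B}(0)\le Z(Dq,y/qB)$. So maximality yields \eqref{eq:NoIncrement}, in fact for all $B\ge1$.

For \eqref{eq:Cells} it suffices to show that
\[
\sum_{|b|\le B}\max_{\beta\in b+U}\rho(v+\beta)\ll\rho(v/B)\qquad(v\in\R^d,\ B\ge3).
\]
This is clear if $|v|\le2(B+d)$. Otherwise $|v+\beta|\ge|v|/2$, and we use $\rho(v+\beta)\le\rho(v+\beta)^{1/2}e^{-\pi|v|^2/8}$. For \eqref{eq:Total}, note that the points $(y^j(\xi_j+u_j)/B)_{j\le d}$ with $\ord(\xi)\le P$ and $u\in\Z^d$ are $y/(P^2B)$-separated. So each $h$ contributes $O(Z^{-1}\rho(h)(1+P^2B/y)^d)$. This proves (3).

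It remains to bound $1-c$ from below. The function
\begin{equation}\label{eq:Norm}
\nu(\theta)=(1-c(\theta))^{1/2}=\bigl(\tfrac12\E|1-e(\theta\cdot m)|^2\bigr)^{1/2}
\end{equation}
is subadditive. Let $\xi$ have order $q$, let $\beta\ne0$, and suppose that $q(1+|\beta|)\ll y^{1/4}$. Put $\ell_0=\lceil Cq(|\beta|+1/|\beta|)\rceil$ for a large constant $C$. The multiples $\ell(\xi,\beta)$ with $0\le\ell\le\ell_0$ meet $\gg Cq(1+|\beta|)$ cells, all with $|b|\ll Cq(1+|\beta|)^2$. If $\nu(\xi,\beta)\le1/(2\ell_0)$, then $c^*\ge3/4$ on these cells. But by \eqref{eq:Cells} and \eqref{eq:NoIncrement} there can only be $O(C^{1/2}q(1+|\beta|))$ of them. For large $C$ this is a contradiction, so
\[
\nu(\xi,\beta)\gg q^{-1}\min(|\beta|,|\beta|^{-1}).
\]
If $q\ge2$ then also $\nu(\xi,0)>1/(2q)$, since otherwise $3q/4\le W_{q,1}(0)\le q^{1/2}$. As $\nu(0,\beta)\le2|\beta|$, this gives $\nu(\xi,\beta)\ge1/(4q)$ for $|\beta|\le1/(8q)$. These bounds imply the rest of (2).
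\end{proof}

\section{Weighted Fourier analysis and Proposition \ref{prpstn:Weights}}

Let $\mathcal{S}(\theta)=y^{-1}\sum_{1\le n\le y}e(\theta\cdot\gamma(n))$. For $\xi\in G$, let $\mathcal{G}(\xi)$ be the mean of $e(\xi\cdot\gamma(n))$ over a period, so that $\mathcal{G}(\xi)=\prod_p\mathcal{G}(\xi_p)$.

\begin{lmm}[Inverse theorem for Weyl sums]\label{lmm:Weyl}
Fix $0<\sigma<1/(d(d-1))$ and $\sigma'>d\sigma$. If $y$ is large and $|\mathcal{S}(\theta)|\ge y^{-\sigma}$, then some positive integer $q\le y^{\sigma'}$ satisfies $\|q\theta_j\|\le y^{\sigma'-j}$ for $1\le j\le d$.
\end{lmm}

\begin{proof}
For $d\ge3$ this is \cite[Theorem 1.3]{Hu}. The case $d=2$ is classical; see \cite[Theorem 5.1]{Baker}.
\end{proof}

\begin{lmm}[Complete sums]\label{lmm:Complete}
Every atom $\alpha$ satisfies $\mathcal{G}(\alpha)\ll\ord(\alpha)^{-1/d}$ and $\mathcal{G}(\alpha)\ll s(\alpha)^{-1/2}$.
\end{lmm}

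\begin{proof}
The first bound is Hua's; see the proof of \cite[Theorem 7.1]{Vaughan}. If $\ord(\alpha)=p^j$ then $s(\alpha)=p^{\lceil j/d\rceil}$, so the second bound follows when $j>d$. If $j\le d$, we may assume that $p>d$. For $j=1$ we use Weil's bound. For $j\ge2$, only the roots modulo $p$ of the derivative of $p^j\alpha\cdot\gamma$ contribute, and so $|\mathcal{G}(\alpha)|\le(d-1)/p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Weights}]
For distinct $\xi,\alpha$ of $p$-power order, Lemma \ref{lmm:Complete} and the inequality $s(\xi)\le s(\alpha)s(\xi-\alpha)$ give
\begin{equation}\label{eq:Matrix}
s(\xi)^{1/4}\mathcal{G}(\xi-\alpha)s(\alpha)^{-1/4}\ll p^{-1/4}.
\end{equation}
For each prime $p$ we set
\[
w_p(n)=\sum_{\alpha\in\Gamma_p\cup\{0\}}\lambda_{p,\alpha}e(-\alpha\cdot\gamma(n)),\qquad
\hat w_p(\xi)=\sum_{\alpha\in\Gamma_p\cup\{0\}}\lambda_{p,\alpha}\mathcal{G}(\xi-\alpha),
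\]
and require that $\hat w_p(0)=1$ and that $\hat w_p$ vanishes on $\Gamma_p$. If $\Gamma_p=\emptyset$ this means that $w_p=1$.

Otherwise $p\ge\delta^{-10}$. In the unknowns $\lambda_{p,\alpha}s(\alpha)^{1/4}$ we have a linear system of size at most $1+p^{1/10}$, with diagonal entries $1$ and other entries as in \eqref{eq:Matrix}. For small $\delta$ it has a unique solution, and
\[
\lambda_{p,\alpha}s(\alpha)^{1/4}=\mathbf{1}_{\alpha=0}+O(p^{-1/4}).
\]
Uniqueness and the symmetry of $\Gamma_p$ show that $w_p$ is real. It is positive, since $w_p=1+O(p^{-3/20})$.

In either case \eqref{eq:Matrix} gives $\hat w_p(\xi)\ll p^{-1/4}s(\xi)^{-1/4}$ for every atom $\xi$ at $p$. Thus $w=\prod_pw_p$ and $\hat w(\xi)=\prod_p\hat w_p(\xi_p)$ satisfy (1), the last claim there following from Hua's bound.

Expand $w(n)=\sum_{\alpha\in G}\lambda_\alpha e(-\alpha\cdot\gamma(n))$. Then $\hat w(\xi)=\sum_\alpha\lambda_\alpha\mathcal{G}(\xi-\alpha)$, and for small $\delta$ sparseness gives
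\[
\sum_\alpha|\lambda_\alpha|s(\alpha)^{1/4}\le\prod_p\bigl(1+O(\#\Gamma_p\,p^{-1/4})\bigr)\le y^\delta.
\]
In particular, the sum of $|\lambda_\alpha|$ over $\ord(\alpha)>y^{1/8}$ is at most $y^{\delta-1/(32d)}$, and it is zero if $\Gamma=\emptyset$.

Choose $\sigma>\kappa$ and $\sigma'<1/4$ as in Lemma \ref{lmm:Weyl}, with $\sigma'<1/32$ if $d\kappa\le1/50$. Put $T(\theta)=\sum_\alpha\lambda_\alpha\mathcal{S}(\theta-\alpha)$. Suppose that $\lambda_\alpha\ne0$, $\ord(\alpha)\le y^{1/8}$ and $|\mathcal{S}(\theta-\alpha)|\ge y^{-\sigma}$. Then $\theta$ lies in a cell with $N\ll y^{\sigma'}\ord(\alpha)=o(y^{1/4})$. Hence $T\ll y^{\delta-\sigma}$ outside the cells of $\M$.

On those cells we use the standard approximation \cite[Theorem 7.2]{Vaughan}
\[
\mathcal{S}(\xi-\alpha,\beta)=\mathcal{G}(\xi-\alpha)I(\beta)+O\bigl(\ord(\xi-\alpha)(1+|\beta|)/y\bigr)
\]
for $\ord(\alpha)\le y^{1/8}$. This gives $T(\xi,\beta)=\hat w(\xi)I(\beta)+O(y^{\delta-\sigma})$. The left side of \eqref{eq:Circle} equals $y^{d(d+1)/2}\int\phi T$. By \eqref{eq:Integral}, the total error is $O(y^{\kappa+\delta-\sigma})$, which is acceptable if $2\delta\le\sigma-\kappa$.
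\end{proof}

\section{Entropy of the large Fourier coefficients and Proposition \ref{prpstn:List}}

Put $\eta=d\kappa$ and $X=y^{1/(3d)}$, so that $y^\kappa=X^{3\eta}$. Let $E$ be a large positive integer, to be fixed as an absolute constant. Let $Q$ be large in terms of $E$, with $Q\le X^{1/(8E)}$. Until the end of the proof of Lemma \ref{lmm:Minimax}, all implied constants are absolute and independent of $E$.

For positive integers $S\le X$ define
\[
g_S=\frac{W_{S^d,Q^d}}{W_{S^d,Q^d}(0)},\qquad g=g_1,\qquad Z_S=\sum_{\xi\in G[S^d]}g(\xi).
\]
Thus $g_S$ is a function of Gaussian type on $G/G[S^d]$. By \eqref{eq:NoIncrement} and \eqref{eq:Total}, since $x$ is large,
\begin{equation}\label{eq:Masses}
Z_S\le(SQ)^\eta,\qquad\sum_{s(\xi)\le X}g(\xi)\le X^{4\eta}.
\end{equation}

Now let $\xi$ be a random element of $G$ with $s(\xi)\le Q$. Put
\[
K=\E\log\frac1{g(\xi)},\qquad\sigma_p=\max_{\alpha\ne0}\Prob(\xi_p=\alpha).
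\]
We call $\xi$ \emph{spread} if every set $\mathcal{P}$ of primes with product at most $X$ satisfies
\begin{equation}\label{eq:Spread}
\sum_{p\in\mathcal{P}}p^{1/20}\sigma_p\log p\le\frac{\log Q}E.
\end{equation}
Assume for the moment that $\xi$ is spread. We split it into two parts and bound the entropy of each.

A \emph{slot} is a pair $v=(p,i)$ with $p$ prime, $i\ge0$ and $p^{Ei+1}\le Q$. Let $\theta_v=\Prob(p^{Ei+1}\mid s(\xi))$. Since $s(\xi)\le Q$, and so $s(\xi)$ has $o(\log Q)$ distinct prime factors, we have
\begin{equation}\label{eq:Slots}
\sum_v\theta_v\log p\le\log Q,\qquad\sum_{v:\,i\ge1}\theta_v\log p+\sum_v(\theta_v+p^{-2})\ll\frac{\log Q}E.
\end{equation}
Give $v$ the priority $\min(1,\theta_v+p^{1/20}\sigma_p)$ if $i=0$, and $\theta_v$ if $i\ge1$. Arrange the slots as $v_1,v_2,\dots$, with primes $p_1,p_2,\dots$ and priorities $\pi_1\ge\pi_2\ge\cdots$, so that the slots of each prime appear in increasing order of $i$. Put $S_l=(p_1\cdots p_l)^E$ and $S_0=1$, and let $L$ be maximal with $S_L\le X^{1/2}$. By \eqref{eq:Spread} and \eqref{eq:Slots},
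\begin{equation}\label{eq:Priority}
\sum_{l\le L+1}\pi_l\log p_l\le2\log Q,
\end{equation}
where the last term is omitted if there are only $L$ slots. If $v_{L+1}$ exists, then $p_1\cdots p_{L+1}>X^{1/(2E)}$. Therefore
\begin{equation}\label{eq:Rare}
\pi_l\le\frac1{2r}\quad\text{for }l>L,\qquad\text{where }r=\Bigl\lfloor\frac{\log X}{8E\log Q}\Bigr\rfloor\ge1.
\end{equation}
Let $\xi^{(l)}$ be the image of $\xi$ in $G/G[S_l^d]$, and write $\bar\xi=\xi^{(L)}$.

\begin{lmm}[Common primes carry little entropy]\label{lmm:Common}
If $\xi$ is spread, then
\[
\HH(\xi\mid\bar\xi)\le101K+O\bigl((E\eta+1/E)\log Q\bigr).
\]
\end{lmm}

\begin{proof}
We have $\HH(\xi\mid\bar\xi)=\sum_{l\le L}\HH(\xi^{(l-1)}\mid\xi^{(l)})$. Fix $l$, and write $v=v_l=(p,i)$, $S=S_{l-1}$, $S'=S_l$ and $\lambda=\lambda_l=Z_{S'}/Z_S\ge1$. Given $\xi^{(l)}$, the variable $\xi^{(l-1)}$ lies in a coset of the $p$-group $\mathcal{K}=G[S'^d]/G[S^d]$.

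The function $u=g_S/g_{S'}$ has sum $\lambda$ on every coset of $\mathcal{K}$, and $g_S$ has sum $\lambda$ on $\mathcal{K}$. By \eqref{eq:Type} and the arithmetic-geometric mean inequality, for $z\in G/G[S^d]$ and $\alpha\in\mathcal{K}$ the quantity
\[
\chi_z(\alpha)=u(z+\alpha)+u(z-\alpha)-2u(z)g_S(\alpha)
\]
is non-negative. Moreover
\begin{equation}\label{eq:Excess}
\sum_{\alpha\in\mathcal{K}}\chi_z(\alpha)=2\lambda(1-u(z)).
\end{equation}
In particular $u\le1$.

Call $z$ \emph{active} if its $p$-component is non-zero. Thus $\xi^{(l-1)}$ is active with probability $\theta_v$, and each coset of $\mathcal{K}$ has at most one inactive element. If $i\ge1$ or $\lambda\ge p^{1/100}$, call every active element \emph{exceptional}. Otherwise we identify $\mathcal{K}$ with $G[p^{Ed}]$, and call $z$ exceptional if its $p$-component lies in
\[
\mathcal{B}=\{\alpha\in\mathcal{K}\setminus\{0\}:\ g_S(\alpha)\ge p^{-1/50}\}.
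\]
Here $\#\mathcal{B}\le\lambda p^{1/50}\le p^{1/20}$. Put $a(z)=1$ for inactive $z$, put $a(z)=1/(4\lambda p^2)$ for exceptional $z$, and put $a(z)=1/(4\lambda)$ otherwise. We claim that on every coset of $\mathcal{K}$,
\begin{equation}\label{eq:Local}
\sum_za(z)u(z)^{101}\le1+O(p^{-2}).
\end{equation}

If the coset has no inactive element, the sum is at most $1/4$. Suppose instead that $z_0$ is inactive. It contributes at most $u(z_0)$, and the exceptional elements contribute at most $p^{-2}$. Any other element is $z=z_0+\alpha$ with $g_S(\alpha)<p^{-1/50}$, so that
\[
u(z)\le\chi_{z_0}(\alpha)+2p^{-1/50}.
\]
Hence either $u(z)\le4p^{-1/50}$, in which case $u(z)^{101}\ll p^{-2}u(z)$, or $u(z)\le2\chi_{z_0}(\alpha)$. Elements of the first kind contribute $O(p^{-2})$. By \eqref{eq:Excess}, those of the second kind contribute at most $1-u(z_0)$. This proves \eqref{eq:Local}.

Applying \eqref{eq:Gibbs} on each coset gives
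\begin{multline*}
\HH(\xi^{(l-1)}\mid\xi^{(l)})\le101\,\E\log\frac{g_{S'}(\xi)}{g_S(\xi)}+\theta_v\log(4\lambda)\\
+2\,\Prob(\xi^{(l-1)}\text{ exceptional})\log p+O(p^{-2}).
\end{multline*}
The third term is at most $2\theta_v\log p$ if $i\ge1$, at most $200\theta_v\log\lambda$ if $\lambda\ge p^{1/100}$, and at most $2p^{1/20}\sigma_p\log p$ otherwise. We now sum over $l$. The first terms telescope to at most $101K$, so \eqref{eq:Spread} and \eqref{eq:Slots} give
\[
\HH(\xi\mid\bar\xi)\le101K+201\sum_{l\le L}\pi_l\log\lambda_l+O\Bigl(\frac{\log Q}E\Bigr).
\]
Finally, $\lambda_1\cdots\lambda_l=Z_{S_l}\le(S_lQ)^\eta$, and the $\pi_l\le1$ are non-increasing. By partial summation and \eqref{eq:Priority},
\[
\sum_{l\le L}\pi_l\log\lambda_l\le\eta\log Q+E\eta\sum_{l\le L}\pi_l\log p_l\le3E\eta\log Q.\qedhere
\]
\end{proof}

\begin{lmm}[Rare primes carry little entropy]\label{lmm:Rare}
If $\xi$ is spread, then
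\[
\HH(\bar\xi)\le82K+O\bigl((E\eta+1/E)\log Q\bigr).
\]
\end{lmm}

\begin{proof}
Let $Y=\sum_{j=1}^r\omega_j\zeta_j$, where the $\zeta_j$ are copies of $\xi$, the $\omega_j$ are uniform signs, and all are independent. Taking logarithms in \eqref{eq:Type} and inducting on the number of summands gives $\E\log(1/g(Y))\le rK$. Since $s(Y)\le Q^r\le X$, it follows from \eqref{eq:Gibbs} and \eqref{eq:Masses} that
\begin{equation}\label{eq:Upper}
\HH(Y)\le rK+4\eta\log X\le r(K+64E\eta\log Q).
\end{equation}

For a lower bound, let a bar denote reduction modulo $G[S_L^d]$. Fix a prime $p\le Q$, put $F_j=(\bar\zeta_{j,p'})_{p'<p}$, and let $F$ consist of all the $F_j$ and all the signs. Given $F$, the variables $\bar\zeta_{j,p}$ are independent. Also, the part of $F$ other than $F_j$ is independent of $\zeta_j$. Hence
\[
\HH(\bar Y_p\mid F)\ge\sum_{j=1}^r\II(\bar\zeta_{j,p};\bar Y_p\mid F)\ge r\II_p,\qquad \II_p:=\II(\bar\zeta_{1,p};\omega_1\bar Y_p\mid F_1).
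\]
Since $F$ determines $\bar Y_{p'}$ for all $p'<p$, the chain rule gives
\begin{equation}\label{eq:Lower}
\HH(Y)\ge\HH(\bar Y)\ge r\sum_{p\le Q}\II_p.
\end{equation}

We next compare $\II_p$ with $\HH(\bar\zeta_{1,p}\mid F_1)$. The probability $\vartheta_p=\Prob(\bar\xi_p\ne0)$ equals $\theta_v$ for the first slot $v$ of $p$ after $v_L$, and is zero if there is no such slot. Write $\omega_1\bar Y_p=\bar\zeta_{1,p}+Y'$, so that $Y'$ is independent of $\zeta_1$. By \eqref{eq:Rare} we have $\Prob(Y'=0)\ge1-r\vartheta_p\ge1/2$. If $p\nmid S_L$, then also
\begin{equation}\label{eq:Noise}
\Prob(Y'=z)\le r\sigma_p\le p^{-1/20}\qquad(z\ne0),
\end{equation}
because some summand of $Y'$ must take a non-zero value determined by the others.

Condition on a value of $F_1$. Let $(a_z)$ and $(b_z)$ be the laws of $\bar\zeta_{1,p}$ and $\bar\zeta_{1,p}+Y'$, and let $\II$ be the mutual information of these two variables. It is the average, with weights $a_z$, of the relative entropy of the law of $z+Y'$ with respect to $b$. This relative entropy is non-negative. Passing to the partition into $\{z\}$ and its complement shows that it is also at least $\frac12\log(1/b_z)-\log2$. Therefore
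\begin{equation}\label{eq:Info}
\sum_{z\ne0}a_z\log\frac2{b_z}\le2\II+3(1-a_0).
\end{equation}
For $a_z>0$ we claim that
\begin{equation}\label{eq:Surprise}
\log\frac1{a_z}\le41\log\frac2{b_z}+\frac{b_z}{p^2a_z}+2\cdot\mathbf{1}_{p\mid S_L}\log p.
\end{equation}
Indeed, $\log t\le t$ gives $\log(1/a_z)\le\log(p^2/b_z)+b_z/(p^2a_z)$. This suffices if $p\mid S_L$ or $b_z\le2p^{-1/20}$. In the remaining case \eqref{eq:Noise} gives $b_z\le a_z+p^{-1/20}$, so $b_z\le2a_z$ and the claim is clear.

Multiply \eqref{eq:Surprise} by $a_z$ and sum over $z\ne0$. Using \eqref{eq:Info} and $a_0\log(1/a_0)\le1-a_0$, and then averaging over $F_1$, we obtain
\[
\HH(\bar\zeta_{1,p}\mid F_1)\le82\II_p+O(\vartheta_p)+p^{-2}+2\cdot\mathbf{1}_{p\mid S_L}\vartheta_p\log p.
\]
The left sides sum over $p\le Q$ to $\HH(\bar\xi)$. When $p\mid S_L$, the slot defining $\vartheta_p$ has $i\ge1$. So by \eqref{eq:Slots} the last three terms sum to $O(E^{-1}\log Q)$. The lemma now follows from \eqref{eq:Upper} and \eqref{eq:Lower}.
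\end{proof}

We fix $E$ large, and then $C_0\ge\max(10^4,240E)$ large in terms of $E$. For $\eta\le1/C_0$, the two lemmas show that
\begin{equation}\label{eq:Entropy}
\HH(\xi)\le200K+\tfrac1{20}\log Q\qquad\text{whenever $\xi$ is spread}.
\end{equation}

\begin{lmm}[A fractional list at one height]\label{lmm:Minimax}
Let $\eta\le1/C_0$, let $Q\le X^{1/(8E)}$ be sufficiently large, and put $T=(\log\log Q)^2$. There is a finitely supported function $t\ge0$ on the atoms, with total mass $t_p$ at $p$, such that
\begin{equation}\label{eq:Budget}
t_p\le\frac{p^{1/10}}T,\qquad\sum_p\frac{t_p}{p^{1/10}}\log p\le\frac{\log X}T,
\end{equation}
and such that, writing $t(\xi)=\sum_{p:\,\xi_p\ne0}t(\xi_p)$, we have
\[
\sum_{s(\xi)\le Q}g(\xi)^{200}e^{-t(\xi)}\le Q^{1/20}.
\]
\end{lmm}

\begin{proof}
The functions $t\ge0$ which satisfy \eqref{eq:Budget} and are supported on atoms with $s\le Q$ form a compact convex set. By \eqref{eq:Gibbs}, the logarithm of the last sum is the maximum of
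\[
\HH(\xi)-200K-\E t(\xi)
\]
over all laws of $\xi$ on $\{s\le Q\}$. This expression is continuous, concave in the law and affine in $t$. By the minimax theorem, it suffices to find for each law some $t$ which makes it at most $\frac1{20}\log Q$.

If $\xi$ is spread, then $t=0$ works by \eqref{eq:Entropy}. Otherwise let $\mathcal{P}$ be a set of primes $p\le Q$ violating \eqref{eq:Spread}. Let $t$ put mass $p^{1/10}/T$ on a most likely atom at each $p\in\mathcal{P}$. Then \eqref{eq:Budget} holds. The primes $p\le T^{50}$ contribute $o(\log Q)$ to \eqref{eq:Spread}, and the others satisfy $p^{1/20}\ge T^2\log p$. Hence
\[
\E t(\xi)=\frac1T\sum_{p\in\mathcal{P}}p^{1/10}\sigma_p\ge\frac{T\log Q}{2E}\ge2\log Q.
\]
On the other hand, $\HH(\xi)-K\le\log\sum_{S\le Q}Z_S\le2\log Q$ by \eqref{eq:Gibbs} and \eqref{eq:Masses}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:List}]
Put $Q_j=\exp(2^j)$. Let $j_0$ be large in terms of $\delta$, and let $j_1$ be maximal with $Q_{j_1}\le X^{1/(8E)}$. For $j_0\le j\le j_1$, let $t^{(j)}$ be given by Lemma \ref{lmm:Minimax} with $Q=Q_j$. Let $\Gamma$ consist of the atoms $\pm\alpha$ such that $t^{(j)}(\alpha)\ge1$ for some $j$. Then $\#\Gamma_p\le2\sum_jt_p^{(j)}$. Since $\sum j^{-2}$ converges, \eqref{eq:Budget} shows that $\Gamma$ is $\delta$-sparse.

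Consider the cells with $Q^{1/2}<\hgt\le Q$, where $Q=Q_j$. They have $s(\xi)\le Q$ and $|b|\le Q^d$. By \eqref{eq:Cells} and \eqref{eq:NoIncrement},
\[
\sum_{|b|\le Q^d}c^*(\xi,b)^{200}\ll Q^{200\eta}g(\xi)^{200}.
\]
If $\xi$ avoids $\Gamma$, then $t^{(j)}(\xi)$ is at most the number of primes dividing $s(\xi)$, which is at most $\frac1{100}\log Q$. Thus these cells contribute
\[
\ll Q^{200\eta+1/20+1/100-1/10}\le Q^{-1/50}
\]
to the sum in the proposition, and this has bounded sum over $j$.

There are $O(1)$ cells with $\hgt\le Q_{j_0}$. The remaining cells of $\M$ have $\hgt>Q_{j_1}>X^{1/(16E)}$. By \eqref{eq:Cells} and \eqref{eq:Total} with $P=B=y^{1/4}$, they contribute $O(X^{3\eta-1/(80E)})=O(1)$.
\end{proof}

\section{Counting denominators and Proposition \ref{prpstn:Denoms}}\label{sec:Denoms}

\begin{lmm}[Combinations of full order]\label{lmm:Order}
Let $\xi,\xi'\in G$, and let $q$ be the least common multiple of their orders. Then $\ord(\xi+\ell\xi')=q$ for some positive integer $\ell\ll q^{o(1)}$.
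\end{lmm}

\begin{proof}
For $p\mid q$, the elements $(q/p)\xi$ and $(q/p)\xi'$ of $G[p]$ are not both zero. So $(q/p)(\xi+\ell\xi')=0$ for at most one class of $\ell$ modulo $p$. By the sieve of Eratosthenes, some $\ell\ll q^{o(1)}$ avoids all these classes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prpstn:Denoms}]
It suffices to count the cells in question with $P\le\ord(\xi)<2P$, where $1\le P\le Q$. These have $|b|\le Q/P$. By \eqref{eq:Cells} and \eqref{eq:NoIncrement}, there are $O(Q^\kappa)$ of them for each value of $\ord(\xi)$. Suppose that $V$ different orders occur, and for each choose a point $(\xi,\beta)$ in such a cell with $c(\xi,\beta)\ge1-y^{-\varpi/2}$.

Let $r$ be the largest integer with $Q^{2r}\le y$. Then $2\le r\ll1$ and $y\le Q^{3r}$. By Lemma \ref{lmm:Order}, any $r$ chosen points have an integer combination, with coefficients at most $y^{o(1)}$, whose rational part has order equal to the least common multiple of their orders. Since the function \eqref{eq:Norm} is subadditive, $c\ge3/4$ at this combination.

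By the divisor bound we obtain at least $V^ry^{-o(1)}$ different orders in this way, and so at least as many cells. These cells have $\ord(\xi)\le(2P)^r$ and $|b|\le B$, for some $B=y^{o(1)}Q/P\ge3$. Since $(2P)^{2r}B\le y^{1+o(1)}$, the bounds \eqref{eq:Cells} and \eqref{eq:Total} give $V^r\le y^{\kappa+o(1)}$. Hence $V\le Q^{3\kappa+o(1)}$, and the proposition follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Baker} R. C. Baker, \emph{Diophantine Inequalities}, Oxford University Press, 1986.
\bibitem{Banaszczyk} W. Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} 296 (1993), 625--635.
\bibitem{Gilmer} J. Gilmer, A constant lower bound for the union-closed sets conjecture, arXiv:2211.09055.
\bibitem{GreenSawhney} B. Green and M. Sawhney, New bounds for the Furstenberg--S\'ark\"ozy theorem, arXiv:2411.17448.
\bibitem{GreenTao} B. Green and T. Tao, New bounds for Szemer\'edi's theorem, II: A new bound for $r_4(N)$, in \emph{Analytic Number Theory}, Cambridge University Press, 2009, 180--204.
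\bibitem{Hu} X. Hu, Improved Weyl bounds on short intervals, arXiv:2609.02478.
\bibitem{Lau} C. F. Lau, Simultaneously small fractional parts of polynomials, arXiv:2407.01611.
\bibitem{LSS} J. Leng, A. Sah and M. Sawhney, Improved bounds for five-term arithmetic progressions, arXiv:2312.10776.
\bibitem{LyallMagyar} N. Lyall and \'A. Magyar, Simultaneous polynomial recurrence, \emph{Bull. Lond. Math. Soc.} 43 (2011), 765--785.
\bibitem{Maynard} J. Maynard, Simultaneous small fractional parts of polynomials, \emph{Geom. Funct. Anal.} 31 (2021), 150--179.
\bibitem{OpenAI} OpenAI, A power saving for square-difference-free sets, preprint, 2026, \url{github.com/openai/math}.
\bibitem{RS} O. Regev and N. Stephens-Davidowitz, An inequality for Gaussians on lattices, \emph{SIAM J. Discrete Math.} 31 (2017), 749--757.
\bibitem{Schmidt} W. M. Schmidt, \emph{Small Fractional Parts of Polynomials}, Regional Conference Series in Mathematics 32, American Mathematical Society, 1977.
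\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, second edition, Cambridge University Press, 1997.
\end{thebibliography}
\end{document}
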